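\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hh}{\widehat H}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ga}{\gamma}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\rr}{\mathsf r}
\newcommand{\bb}{\mathsf b}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lead}{lead}

\title{Mixed hook-lengths and the spectrum of the fused $R$-matrix}
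\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W$ be the module over the affine Hecke algebra of $GL_{l+m}$ induced from the evaluation modules attached to partitions $\la$ of $l$ and $\mu$ of $m$. The trigonometric $R$-matrix gives an operator $J$ on $W$ that commutes with the finite Hecke algebra. Nazarov found its eigenvalues on two families of multiplicity-free components. We attach to every Littlewood--Richardson tableau an explicit product over $l$ mixed hook-lengths, and prove that on each multiplicity space $J$ is equivalent, over the ring of polynomials in the spectral parameter, to the diagonal matrix of these products. This gives the eigenvalue on every multiplicity-free component, the determinant on every multiplicity space, and the orders of the zeros and poles of all eigenvalues. We also solve a problem of Nazarov by showing that every point of reducibility of $W$ is detected by the eigenvalue on an explicit multiplicity-free component. For higher multiplicities we show that the eigenvalues themselves cannot in general be expressed in radicals.
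\end{abstract}

\section{Introduction}

Let $q$ be an indeterminate and put $\KK=\mathbb C(q)$. The Hecke algebra $H_l$ is generated over $\KK$ by elements $T_1,\dots,T_{l-1}$ that satisfy the braid relations and $(T_i-q)(T_i+q^{-1})=0$. Its standard basis is $\{T_\sigma\mid\sigma\in S_l\}$. To get the affine Hecke algebra $\Hh_l$, adjoin commuting invertible elements $Y_1,\dots,Y_l$ with
\[
T_iY_iT_i=Y_{i+1},\qquad T_iY_j=Y_jT_i\quad(j\ne i,i+1).
\]
We identify a partition with its Young diagram and denote the conjugate partition by a star. The node $(a,b)$ has content $b-a$. For a partition $\la$ of $l$, the irreducible $H_l$-module $V_\la$ extends to the \emph{evaluation module} $V_\la(z)$ over $\Hh_l$, on which $Y_1$ acts as the scalar $z$. It has a seminormal basis $v_\Lambda$ indexed by standard tableaux, with $Y_iv_\Lambda=zq^{2c_i(\Lambda)}v_\Lambda$. Here $c_i(\Lambda)$ is the content of the node occupied by $i$.

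Take also a partition $\mu$ of $m$, and put $N=l+m$. Let $W$ and $W'$ be the $\Hh_N$-modules induced from $V_\la(1)\otimes V_\mu(u)$ and from $V_\mu(u)\otimes V_\la(1)$ respectively. We treat $u$ as a variable; the action of $H_N$ does not depend on it. The space $W'$ is the direct sum of the subspaces $T_\sigma(V_\mu\otimes V_\la)$, where $\sigma$ runs over the minimal representatives of the cosets in $S_N/(S_m\times S_l)$. Let $\tau$ be the longest of these representatives. There is a unique $\Hh_N$-intertwiner $I:W\to W'$ such that
\begin{equation}\label{I}
I(v\otimes v')=T_\tau(v'\otimes v)+\text{terms with shorter }\sigma .
\end{equation}
In \cite[Proposition 4.2]{N2} both modules are realized as left ideals of $H_N$, and $I$ as right multiplication by a product of $lm$ factors
\begin{equation}\label{F}
F_i(x,y)=T_i+\frac{q-q^{-1}}{x^{-1}y-1}\,,\qquad
F_i(x,y)F_i(y,x)=\frac{(y-q^2x)(y-q^{-2}x)}{(y-x)^2}\,,
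\end{equation}
with $x^{-1}y\in uq^{2\ZZ}$. Hence $I$ is regular and invertible at every $u\notin q^{2\ZZ}$, including $0$ and $\infty$. Its value $I_\infty$ at infinity maps $v\otimes v'$ to $T_\tau(v'\otimes v)$.

The operator $J=I_\infty^{-1}I$ commutes with $H_N$. So for each partition $\nu$ of $N$ it induces an operator $J_\nu$ on $\Hom_{H_N}(V_\nu,W)$. The dimension of this space is the Littlewood--Richardson coefficient $c_{\la\mu}^\nu$. If $c_{\la\mu}^\nu=1$, then $J_\nu$ is a scalar $r_\nu\in\KK(u)$. We write
\[
\br k=u-q^{2k},\qquad P=\prod_{(a,b)\in\la}\br{b-a},
\]
and denote by $\ord_k$ the order of vanishing at $u=q^{2k}$.

Nazarov \cite[Theorems 4.5 and 4.6]{N2} computed $r_\nu$ when $\nu$ is obtained by adding the rows of $\la$ to distinct rows of $\mu$, or the columns of $\la$ to distinct columns of $\mu$. The degenerate version is in \cite{N1}. We will quote two cases of these formulas:
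\begin{align}
P\,r_{\la+\mu}&=\prod_{(a,b)\in\la}\br{a+b-1-\mu_a-\la_b^*},\label{cartan}\\
P\,r_\nu&=\prod_{(a,b)\in\nu/\mu}\br{l-1+a-b}\qquad\text{if }\la=(l).\label{row}
\end{align}
Further examples were computed by Grime \cite{G}. The tensor product graph method \cite{DGZ} applies when the whole product is multiplicity free, and multiplicities for $\mathfrak{sl}_3$ were studied in \cite{AK}.

Our main result covers all $\la$, $\mu$ and $\nu$. For arbitrary positive integers $a,b$ consider the \emph{mixed hook-length}
\[
h(a,b)=\la_a+\mu_b^*-a-b+1 .
\]
Place $\mu$ to the north-east of $\la$ to form a skew diagram. Let $\B_\nu$ be the set of its standard tableaux that rectify, under jeu de taquin, to one fixed standard tableau of shape $\nu$. By the Littlewood--Richardson rule, $|\B_\nu|=c_{\la\mu}^\nu$. In Section 2 we attach to each standard tableau $\Om$ of this skew diagram a set $\D(\Om)$ of exactly $l$ pairs $(a,b)$. It is found by sliding the two halves of $\Om$ past each other and reversing the closed loops that appear on the way. Put
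\begin{equation}\label{rOm}
r_\Om=\prod_{(a,b)\in\D(\Om)}\bigl(u-q^{2h(a,b)}\bigr)\Big/\prod_{(a,b)\in\la}\bigl(u-q^{2(b-a)}\bigr).
\end{equation}

\begin{theorem}\label{main}
Let $\nu$ be any partition of $l+m$.
\begin{itemize}
\item[\rm(a)] There are matrices $U,U'$ invertible over $\KK[u]$ such that $J_\nu=U\diag(r_\Om)_{\Om\in\B_\nu}U'$.
\item[\rm(b)] We have $\det J_\nu=\prod_{\Om\in\B_\nu}r_\Om$. In particular, if $c_{\la\mu}^\nu=1$ and $\B_\nu=\{\Om\}$, then $r_\nu=r_\Om$.
\item[\rm(c)] For each $k\in\ZZ$, the eigenvalues of $J_\nu$, expanded as Puiseux series in $u-q^{2k}$, have the same multiset of orders as the functions $r_\Om$ with $\Om\in\B_\nu$.
\end{itemize}
\end{theorem}

One would like the $r_\Om$ to be the eigenvalues also when $c_{\la\mu}^\nu>1$. This is false, and no other formula in radicals can replace (\ref{rOm}).

\begin{theorem}\label{galois}
For every $d\ge2$ there are $\la,\mu,\nu$ with $c_{\la\mu}^\nu=d$ such that the characteristic polynomial of $J_\nu$ has Galois group $S_d$ over $\KK(u)$.
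\end{theorem}

The values of $u$ at which $W$ is reducible lie in $q^{2\ZZ}$. They were determined in \cite{LNT}; see \cite{Mo} for Yangians. Both \cite{N1} and \cite{N2} end with the problem of finding, for each such value, a partition $\nu$ with $c_{\la\mu}^\nu=1$ such that $r_\nu/r_{\la+\mu}$ has a zero or a pole there. An example in \cite{N1} shows that the two known families do not suffice. Computer evidence for a positive answer is given in \cite{G}.

For $1\le i<j$ and $i\le a\le j$ write $\bar a=i+j-a$. Let $\nu^{ij}$ be the partition obtained from $\la+\mu$ by replacing its parts in rows $i,\dots,j$ with the numbers $\la_a+\mu_{\bar a}$, arranged in decreasing order. Put $x_a=\la_a-a$ and $y_a=\mu_a-a$. Define $\Gamma(p)$ for all $p\in\ZZ$ by $\Gamma(0)=1$ and $\Gamma(p+1)=\br p\Gamma(p)$.

\begin{theorem}\label{red}
The module $V_{\nu^{ij}}$ occurs in $W$ exactly once, and
\begin{equation}\label{prv}
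\frac{r_{\nu^{ij}}}{r_{\la+\mu}}=
\prod_{a=i}^j\frac{\Gamma(x_a-y_{\bar a})}{\Gamma(x_a-y_a)}
\prod_{i\le a<b\le j}\frac{\br{x_b-y_a}}{\br{\max(x_a-y_{\bar b},\,x_b-y_{\bar a})}}\,.
\end{equation}
The module $W$ is reducible at $u=q^{2k}$ if and only if one of the ratios {\rm(\ref{prv})} has a zero or a pole there. One can then choose $i,j$ so that this zero or pole is simple.
\end{theorem}

The proofs bring together two known constructions. At a single point $u=q^{2k}$, the module $W$ is a Specht module of level two. Its composition factors are described by cup diagrams \cite{LM,BS,B}. Its Jantzen filtration is also understood; see \cite{JM} and \cite[Section 4]{Ma}, and see \cite{FH} for filtrations defined by $R$-matrices. A Littlewood--Richardson rule for the corresponding Temperley--Lieb immanants \cite{RS} was given in \cite{NP}. The second construction is van Leeuwen's bijection \cite{vL} between Littlewood--Richardson tableaux and the Yamanouchi domino tableaux of \cite{CL}, on which our loop reversal is modelled. The point of Theorem \ref{main} is that this bijection follows the zeros of the $R$-matrix through all values of $k$ at once. We prove directly what we need from both constructions.

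\section{Loop reversal for bitableaux}

In this section we define the sets $\D(\Om)$ and show that they are compatible with the expansion of $s_\la s_\mu$ in Schur functions.

Colour the nodes of $\la$ red and those of $\mu$ blue. A \emph{bitableau} is a filling of all these nodes by $1,\dots,N$, each used once, that increases along the rows and columns of both diagrams. Let $\B$ be the set of bitableaux. These are the standard tableaux of the skew diagram from Section 1. For real $s$ and $\Om\in\B$, let $\ga^s_t(\Om)$ be the content of the node occupied by $t$, increased by $s$ if this node is blue. Write $\ga^s(\Om)=(\ga^s_1,\dots,\ga^s_N)$.

Fix $k\in\ZZ$. For $t=0,\dots,N$ let $\la^t,\mu^t$ be the shapes filled by the entries $1,\dots,t$. Put red beads on the sites of $A^t$ and blue beads on the sites of $B^t$, where
\[
A^t=\{\la^t_a-a\mid a\ge1\},\qquad B^t=\{\mu^t_a-a+k\mid a\ge1\}.
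\]
Write $A=A^N$ and $B=B^N$. At step $t$, that is on passing from $t-1$ to $t$, one bead moves from $c-1$ to $c$, where $c=\ga_t^k$. The numbers of beads on these two sites change in one of four ways:
\[
(1,0)\to(0,1),\qquad(2,1)\to(1,2),\qquad(2,0)\to(1,1),\qquad(1,1)\to(0,2).
\]
Call the point $(p,t)$ of the plane a \emph{vertex} if the site $p$ carries exactly one bead at level $t$, and give it the colour of this bead. In all four cases exactly two of the points $(c-1,t-1)$, $(c,t-1)$, $(c-1,t)$, $(c,t)$ are vertices. Join them by an edge inside the square with these corners. This edge is slanted in the first two cases, is a \emph{cup} in the third, and is a \emph{cap} in the fourth. Join every other vertex of level $t-1$ to the vertex just above it.

We get a system $\Delta_k(\Om)$ of disjoint curves, which depends only on $\ga^k(\Om)$; compare \cite{BS,B}. Orient the curves upwards at red vertices and downwards at blue ones. Inspection of the four cases shows that this is consistent, and that the edge of step $t$ points to the right exactly when the entry $t$ is red. Conversely, each orientation that agrees with the given one at level $0$ comes from a unique bitableau, possibly of other shapes, with the same sequence $\ga^k$.

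The $|k|$ vertices of level $0$ all have the same colour. So the curves are closed \emph{loops}, $|k|$ \emph{lines} from bottom to top, and \emph{arcs} with both ends at the top. Let $d_k(\Om)$ be the number of arcs whose right end is red. The bitableaux in $\B$ with the same $\ga^k$ as $\Om$ are obtained by reversing any set of loops. Let $\phi_k(\Om)$ be the one obtained by reversing all loops. Then $\phi_k$ is an involution of $\B$. For $|k|\ge N$ all vertices have the same colour, so $\phi_k$ is the identity and $d_k=0$.

We will use the following remark several times.
\begin{itemize}
\item[($*$)] Suppose that $\ga_i^k=\ga_j^k=c$ with $i<j$, and that no term between them equals $c$ or $c\pm1$. Then the steps $i$ and $j$ are $(2,0)\to(1,1)\to(0,2)$. So they form a loop, and $\phi_k$ exchanges their colours.
\end{itemize}

A \emph{cup diagram} $\pi$ consists of the bead numbers on all sites for some pair of partitions, together with non-crossing arcs joining singly occupied sites. We require that $|k|$ of these sites remain free, and that no free site lies between the ends of an arc. A \emph{colouring} of $\pi$ is a pair of sets of red and blue beads, with these bead numbers, in which every arc has ends of both colours, and the free sites are blue if $k>0$ and red if $k<0$. Each colouring corresponds to a pair of partitions. The top of $\Delta_k(\Om)$ is a cup diagram $\pi_k(\Om)$ with the colouring $(A,B)$, and this determines $d_k(\Om)$.

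Now let $k$ vary. Given $\Om\in\B$, define a sequence of bitableaux by
\[
\Om_k=\Om\quad\text{for }k\ge N,\qquad\Om_{k-1}=\phi_k(\Om_k).
\]
The complement of $\{\mu_a-a\}$ in $\ZZ$ is $\{b-1-\mu_b^*\mid b\ge1\}$, see \cite[I.(1.7)]{M}. Hence $(a,b)\mapsto\la_a-a$ is a bijection from the pairs with $h(a,b)=k$ to $A\setminus B$. We define
\[
\D(\Om)=\{(a,b)\mid\la_a-a\text{ is the right end of an arc of }\Delta_k(\Om_k),\text{ where }k=h(a,b)\}.
\]
Thus (\ref{rOm}) can be written as
\begin{equation}\label{rd}
P\,r_\Om=\prod_{k\in\ZZ}\br k^{\,d_k(\Om_k)}.
\end{equation}

\medskip\noindent\textit{Example.}
Let $\la=\mu=(2,1)$ and $\nu=(3,2,1)$. Write a bitableau as the list of its nodes in the order of their entries, with $\rr_c$ and $\bb_c$ for the red and blue nodes of content $c$. The bitableau $\Om=\rr_0\bb_0\bb_1\rr_1\bb_{-1}\rr_{-1}$ rectifies to the row tableau of shape $\nu$. We find
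\begin{gather*}
\Om_3=\Om_2=\Om,\qquad \Om_1=\Om_0=\rr_0\bb_0\bb_1\bb_{-1}\rr_1\rr_{-1},\\
\Om_{-1}=\Om_{-2}=\bb_0\rr_0\rr_1\rr_{-1}\bb_1\bb_{-1},\qquad
\Om_{-3}=\bb_0\rr_0\rr_1\bb_1\rr_{-1}\bb_{-1},
\end{gather*}
and $P\,r_\Om=\br1^2\br{-3}$. The other element of $\B_\nu$ is $\rr_0\bb_0\bb_1\rr_{-1}\bb_{-1}\rr_1$. It gives $\br3\br{-1}^2$.
\medskip

An \emph{inversion} of $\Om$ is a pair consisting of a red node and a blue node, where the red one has the larger entry. Let $g_j(\Om)$ be the number of inversions in which the red content minus the blue content is $j$. Put
\begin{equation}\label{kappa}
\kappa_\Om=\prod_{j\in\ZZ}\left(\frac{\br{j-1}\br{j+1}}{\br j^2}\right)^{g_j(\Om)}.
\end{equation}

\begin{lemma}\label{rot}
The number $\ord_k(P\kappa_\Om)$ equals $d_k(\Om)$, plus the number of anticlockwise loops of $\Delta_k(\Om)$, minus the number of clockwise loops.
\end{lemma}

\begin{proof}
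Take a red entry $t$ and put $c=\ga_t^k$. Let $n_j$ be the number of blue entries $t'<t$ with $\ga^k_{t'}=j$. The entry $t$ contributes $\delta_{ck}+n_{c-1}-2n_c+n_{c+1}$ to $\ord_k(P\kappa_\Om)$. At level $t$, the number of blue beads on a site $p$ is $n_p-n_{p+1}$, increased by $1$ if $p<k$. So the contribution is the number of blue beads on $c-1$ minus the number on $c$. This is $1$ for a cup, $-1$ for a cap, and $0$ for a slanted edge.

Thus $\ord_k(P\kappa_\Om)$ is the number of cups pointing right minus the number of caps pointing right. Draw the curves smoothly, vertical at the vertices and horizontal only at the extremal points of cups and caps. Then we are counting, with signs, the passages of the tangent through the rightward direction. Along a simple loop the tangent makes one full turn, and the count is $\pm1$. Along a line it makes no net turn. An arc starts downwards at its blue end. If the red end is on the right, the tangent makes an anticlockwise half-turn, and the count is $1$. Otherwise it makes a clockwise half-turn, and the count is $0$.
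\end{proof}

\begin{proposition}\label{size}
The set $\D(\Om)$ has exactly $l$ elements.
\end{proposition}

\begin{proof}
Put $\iota_k=g_{k+1}-g_k$, so that $\ord_k\kappa_\Om=\iota_k(\Om)-\iota_{k-1}(\Om)$. Count the pairs $t<t'$ with $\ga^k_{t'}=\ga^k_t+1$. The number of such pairs of one colour depends only on the shapes, because the order of the entries on adjacent diagonals is forced. The number of such pairs of different colours is $g_{k+1}-g_{k-1}$ plus a constant. Hence $\iota_k+\iota_{k-1}$ takes the same value on $\Om_k$ and on $\Om_{k-1}=\phi_k(\Om_k)$. Averaging Lemma \ref{rot} over these two bitableaux now gives
\[
d_k(\Om_k)-\ord_kP=\iota_k(\Om_k)-\iota_{k-1}(\Om_{k-1}).
\]
The sum of the right hand sides over all $k$ is zero, and $\deg P=l$.
\end{proof}

For $s\in\ZZ+\frac12$, any three consecutive terms of $\ga^s(\Om)$ are distinct. Put $\Des^s(\Om)=\{t\mid\ga^s_t>\ga^s_{t+1}\}$. Call an index $1<i<N$ a \emph{peak} if $\ga_i^s$ is larger than both its neighbours, and a \emph{valley} if it is smaller than both. We use Assaf's involutions $D_i^s$ of $\B$, see \cite{A}. They fix $\Om$ unless $i$ is a peak or a valley. In that case consider the largest and the smallest of $\ga^s_{i-1},\ga^s_i,\ga^s_{i+1}$.
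\begin{itemize}
\item If they differ by more than $1$, exchange the entries of the two corresponding nodes.
\item If they differ by $1$, the third node is the only one of its colour among the three. Move it to the other end of the list of these three nodes, keeping the order of the other two.
\end{itemize}
In both cases a peak becomes a valley, and conversely.

\begin{lemma}\label{comm}
For $k\in\ZZ$ put $s=k+\frac12$ and $s'=k-\frac12$. Then
\[
\Des^{s'}(\phi_k\Om)=\Des^s(\Om),\qquad \phi_kD_i^s=D_i^{s'}\phi_k,\qquad \pi_k(D_i^s\Om)=\pi_k(\Om).
\]
\end{lemma}

\begin{proof}
A strict inequality between two terms of $\ga^k$ persists in $\ga^s(\Om)$ and in $\ga^{s'}(\phi_k\Om)$, whatever the colours. A tie as in ($*$) is broken in the same way in these two sequences, since both the colours and the sign of the shift are reversed. This proves the first equality. For the other two we may assume that $i$ is a peak or a valley.

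Suppose first that the largest and the smallest of $\ga^k_{i-1},\ga^k_i,\ga^k_{i+1}$ differ by at least $2$. Any tie among them is then as in ($*$). So $D_i^s$ on $\Om$ and $D_i^{s'}$ on $\phi_k\Om$ exchange the same two consecutive steps. These steps involve disjoint pairs of sites, so their exchange is an isotopy of the oriented curves. It preserves $\pi_k$ and commutes with the reversal of loops.

Otherwise the three values are $c,c,c\pm1$ in some order. The two nodes with the value $c$ have different colours, and the third node is adjacent to the one of its own colour. So the order of these three nodes is subject to exactly one constraint. The two orders with a peak are reverse to each other, and so are the two with a valley. Hence, if all other entries are fixed, there is exactly one bitableau with a peak at $i$ and exactly one with a valley, and $D_i^s$ exchanges them. The same holds for $s'$.

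Consider the three sites involved, between the levels $i-2$ and $i+1$. On one of them the number of beads changes by $2$. On each of the other two it changes by $1$. So the curves in this rectangle have exactly two end points, which must be joined to each other. Outside the rectangle, $\Delta_k(\Om)$ and $\Delta_k(D_i^s\Om)$ coincide as oriented curves. Therefore they have the same cup diagram, and they still coincide outside the rectangle after all loops are reversed. Thus $\phi_k\Om$ and $\phi_kD_i^s\Om$ differ only in the entries $i-1,i,i+1$. By the first equality, one of them has a peak at $i$ for $s'$ and the other has a valley. So $D_i^{s'}$ exchanges them.
\end{proof}

A composition $\alpha$ of $N$, with zero parts allowed, cuts $1,\dots,N$ into consecutive blocks of lengths $\alpha_1,\alpha_2,\dots$\,. For $E\subset\{1,\dots,N-1\}$, Gessel's function $\Q_E$ is the sum of the monomials $z^\alpha=z_1^{\alpha_1}z_2^{\alpha_2}\cdots$ such that every element of $E$ is the end of a block. The Schur function $s_\nu$ is the sum of the $\Q_E$ over the descent sets of the standard tableaux of shape $\nu$, see \cite[Theorem 7.19.7]{S}.

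\begin{proposition}\label{schur}
For all integers $k$ and $d$,
\[
\sum_{\Om\in\B,\ d_k(\Om)=d}\Q_{\Des^{k+1/2}(\Om)}
=\sum_\nu\#\{\Om\in\B_\nu\mid d_k(\Om_k)=d\}\;s_\nu .
\]
\end{proposition}

\begin{proof}
For $s>N$, the set $\Des^s(\Om)$ is the usual descent set of the skew tableau $\Om$, and the $D_i^s$ are Haiman's elementary dual equivalences. By \cite{H}, rectification maps each class generated by them bijectively onto the standard tableaux of some shape $\nu$, and it preserves descents. So each class contains exactly one element of $\bigcup_\nu\B_\nu$, and the sum of the Gessel functions over the class is the corresponding $s_\nu$.

By Lemma \ref{comm} and descending induction on $k$, the bijection $\Om\mapsto\Om_k$ carries these descent sets and involutions to $\Des^{k+1/2}$ and $D_i^{k+1/2}$. By the same lemma, $d_k(\Om_k)$ is then constant on each class.
\end{proof}

The proof also shows that $r_\Om$ is constant on the classes. So the choice of a tableau of shape $\nu$ in the definition of $\B_\nu$ does not matter.

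\section{The Jantzen filtration of the module $W$}

In this section we find the elementary divisors of $J_\nu$ at a fixed point $u=q^{2k}$. We begin with generic $u$.

A bitableau $\Om$ determines standard tableaux $\Lambda$ and $\mathrm M$ of shapes $\la$ and $\mu$. It also determines the permutation $\sigma$ that maps $1,\dots,l$ to the red entries and $l+1,\dots,N$ to the blue entries, in increasing order. The vectors $e_\Om=T_\sigma(v_\Lambda\otimes v_{\mathrm M})$ form a basis of $W$. We call the length of $\sigma$ the \emph{height} of $e_\Om$; it is the number of inversions of $\Om$.

By the relations of $\Hh_N$, modulo vectors of smaller height, $Y_t$ multiplies $e_\Om$ by $q^{2c}$ or by $uq^{2c}$. Here $c$ is the content of the node occupied by $t$, and the two cases correspond to a red and a blue node. These sequences of eigenvalues are distinct for distinct $\Om$. So over $\KK(u)$ there is a unique joint eigenvector $\psi_\Om$ equal to $e_\Om$ modulo vectors of smaller height. Define $e'_\Om,\psi'_\Om\in W'$ in the same way, with the roles of the two colours exchanged.

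\begin{lemma}\label{diag}
We have $I\psi_\Om=\kappa_\Om\psi'_\Om$.
\end{lemma}

\begin{proof}
The vector $I\psi_\Om$ is a multiple of $\psi'_\Om$. If $\Om$ has no inversions, the multiple is $1$ by (\ref{I}). Now let $t$ be red and $t+1$ blue in $\Om$, and let $x,y$ be the eigenvalues of $Y_t,Y_{t+1}$ on $\psi_\Om$. Let $\widetilde\Om$ be obtained by exchanging $t$ and $t+1$. The relations of $\Hh_N$ show that $F_t(y,x)\psi_\Om$ is a joint eigenvector with $x$ and $y$ exchanged. Comparing the terms of greatest height, we get
\[
\psi_{\widetilde\Om}=F_t(y,x)\psi_\Om,\qquad\psi'_\Om=F_t(x,y)\psi'_{\widetilde\Om}.
\]
So the multiple for $\widetilde\Om$ is the one for $\Om$ times $F_t(y,x)F_t(x,y)$. By (\ref{F}), this is the factor of (\ref{kappa}) belonging to the new inversion.
\end{proof}

Let $M$ be a finite dimensional $\Hh_N$-module on which the eigenvalues of all $Y_t$ lie in $q^{2\ZZ}$. For $\ga\in\ZZ^N$ let $M_\ga$ be the joint generalized eigenspace with the eigenvalues $q^{2\ga_t}$. The \emph{characteristic} of $M$ is the symmetric function $\sum_\nu\dim\Hom_{H_N}(V_\nu,M)\,s_\nu$. Call $\ga$ \emph{$\alpha$-increasing} if it weakly increases within each block of the composition $\alpha$. Then let $\ga!_\alpha$ be the product of the factorials of the multiplicities of its values within the blocks.

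Let $E$ be a vector space with a basis $\epsilon_p$, $p\in\ZZ$. Let $\mathfrak n$ be the Lie algebra generated by the matrix units $f_c:\epsilon_{c-1}\mapsto\epsilon_c$. Put $f_\ga=f_{\ga_N}\cdots f_{\ga_1}\in U(\mathfrak n)$. The next lemma collects standard facts.

\begin{lemma}\label{char}
{\rm(a)} There is a linear function $\theta_M$ on $U(\mathfrak n)$, zero in degrees other than $N$, such that $\theta_M(f_\ga)=\dim M_\ga$. It takes integer values on products of divided powers $f_c^r/r!$.

{\rm(b)} The coefficient of $z^\alpha$ in the characteristic of $M$ is the sum of $\dim M_\ga/\ga!_\alpha$ over all $\alpha$-increasing $\ga$.
\end{lemma}

\begin{proof}
Extend scalars to the algebraic closure of $\KK$. By Zelevinsky's theorem \cite{Z} (see also \cite{LNT}), the Grothendieck group of these modules is spanned over $\ZZ$ by the modules induced from tensor products of one-dimensional modules $V_{(r_j)}(q^{2c_j})$. Both statements are additive, so let $M$ be such a module.

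Then $\dim M_\ga$ is the number of ways to obtain $\ga$ by shuffling the sequences $(c_j,\dots,c_j+r_j-1)$. For $\theta_M$ take the matrix coefficient, in a tensor power of $E$, from $\bigotimes_j\epsilon_{c_j-1}$ to $\bigotimes_j\epsilon_{c_j+r_j-1}$. This proves (a). The characteristic of $M$ is $\prod_js_{(r_j)}$. Both numbers in (b) count the matrices of non-negative integers with row sums $r_j$ and column sums $\alpha_i$.
\end{proof}

Let $\overline W$ be the specialization of $W$ at $u=q^{2k}$. If $\ga=\ga^k(\Om)$ and $\Delta_k(\Om)$ has $n$ loops, then $\dim\overline W_\ga=2^n$. The following proposition is part of the known description of the composition factors \cite{LM,BS}.

\begin{proposition}\label{pure}
Let $M$ be a subquotient of $\overline W$, and let $\ga=\ga^k(\Om)$. Then $\dim M_\ga$ equals $0$ or $\dim\overline W_\ga$. For a given $M$, which of the two occurs depends only on $\pi_k(\Om)$.
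\end{proposition}

\begin{proof}
Cut the set of sites down to a large finite interval. The pairs of sets of red and blue beads then form a basis of a tensor product of two exterior powers of $E$. In this basis $f_c$ moves one bead from $c-1$ to $c$, in all possible ways. The pair $(A^0,B^0)$ is a highest weight vector $v$, and it generates a finite dimensional irreducible module. By \cite[Theorem 21.4]{Hu}, the annihilator of $v$ in $U(\mathfrak n)$ is the left ideal generated by the elements $f_c^{\,1+\delta_{c0}+\delta_{ck}}$. No sequence $\ga^k(\Om)$ starts with $1+\delta_{c0}+\delta_{ck}$ copies of $c$. So $\theta_M$ vanishes on this ideal, and may be viewed as a function on $U(\mathfrak n)v$.

For a cup diagram $\pi$ let $[\pi]$ be the sum of its colourings. By the correspondence between orientations and bitableaux, $f_\ga v=2^n[\pi_k(\Om)]$. Hence
\[
\dim M_\ga=\dim\overline W_\ga\cdot\theta_M([\pi_k(\Om)]).
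\]
It remains to show that $\theta_M([\pi])$ is an integer. By Lemma \ref{char}(a), it is enough to obtain $[\pi]$ from $v$ by a product of divided powers. We use induction on the total size of the two partitions.

Suppose that some site $c$ has $r>0$ more beads than the site $c-1$. Let $\pi'$ be obtained by interchanging these two sites. Then $[\pi]=(f_c^r/r!)[\pi']$. If there is no such $c$, the singly occupied sites form an interval. If $\pi$ has an arc, then some arc joins two sites $c-1$ and $c$. Remove it and put both beads on $c-1$, to get $\pi'$ with $[\pi]=f_c[\pi']$. If $\pi$ has no arcs, then $[\pi]=v$.
\end{proof}

Put $\Oc=\KK[[\varepsilon]]$ and $u=q^{2k}+\varepsilon$. Let $W_\Oc,W'_\Oc$ be the induced modules over $\Oc$. For $d\in\ZZ$ let $\overline W{}^d$ be the image in $\overline W$ of
\[
\{w\in W_\Oc\mid PIw\in\varepsilon^dW'_\Oc\}.
\]
These submodules form the \emph{Jantzen filtration}. The dimension of the layer $\overline W{}^d/\overline W{}^{d+1}$ is the number of entries $\varepsilon^d$ in the Smith form of $PI$. The filtration is compatible with any decomposition of $PI$ into a direct sum.

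\begin{theorem}\label{local}
The exponents of $\varepsilon$ in the Smith form of $PJ_\nu$ over $\Oc$ are the numbers $d_k(\Om_k)$ with $\Om\in\B_\nu$.
\end{theorem}

\begin{proof}
Since $\Oc$ is complete, the generalized eigenspaces of $\overline W$ lift to a decomposition $W_\Oc=\bigoplus_\ga W_{\Oc,\ga}$, whose projectors are polynomials in $Y_1,\dots,Y_N$ over $\Oc$. The same holds for $W'_\Oc$, and $PI$ respects these decompositions.

Fix $\ga$ and consider all $\Om$ with $\ga^k(\Om)=\ga$. The projection of $e_\Om$ to $W_{\Oc,\ga}$ equals $e_\Om$ modulo vectors of smaller height. So these projections form an $\Oc$-basis of $W_{\Oc,\ga}$, and the vectors $\psi_\Om$ are obtained from them by a unitriangular matrix over $\KK((\varepsilon))$. The same is true in $W'$. By Lemma \ref{diag}, the determinant of $PI$ on $W_{\Oc,\ga}$ has order $\sum_\Om\ord_k(P\kappa_\Om)$. In Lemma \ref{rot} the contributions of the loops cancel in this sum. So the order is $d_k(\Om)\dim\overline W_\ga$.

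By Proposition \ref{pure}, the whole of $\overline W_\ga$ belongs to a single layer. Hence all the exponents of $PI$ on $W_{\Oc,\ga}$ are equal, and their common value is $d_k(\Om)$.

Now apply Lemma \ref{char}(b) to the layer number $d$. The coefficient of $z^\alpha$ in its characteristic is the sum of $1/\ga^k(\Om)!_\alpha$ over all $\Om$ such that $d_k(\Om)=d$ and $\ga^k(\Om)$ is $\alpha$-increasing. By ($*$), each tie within a block is a loop of two steps. These loops can be reversed independently, so $\ga^k(\Om)!_\alpha$ is the number of their orientations. For exactly one of these orientations $\ga^{k+1/2}$ increases within the blocks. Hence the characteristic of the layer is
\begin{equation}\label{layer}
\sum_{\Om\in\B,\ d_k(\Om)=d}\Q_{\Des^{k+1/2}(\Om)} .
\end{equation}
Replacing $I$ by $J$ does not change the filtration. So the number of exponents $d$ for $PJ_\nu$ is the coefficient of $s_\nu$ in (\ref{layer}). It is given by Proposition \ref{schur}.
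\end{proof}

\section{The spectrum of the operator $J$}

Here we prove Theorems \ref{main} and \ref{galois}. With seminormal bases, all our modules and operators are defined over $\mathbb R(q)$. Order this field so that $q-1$ is a positive infinitesimal.

\begin{lemma}\label{sym}
There is a positive definite symmetric bilinear form on $W$ over $\mathbb R(q)$, independent of $u$, for which $J$ is self-adjoint.
\end{lemma}

\begin{proof}
Let $h\mapsto h^*$ be the anti-involution of $\Hh_N$ that fixes all $T_i$ and $Y_i$. The module $V_\la\otimes V_\mu$ carries a symmetric form $(\ ,\ )$ for which the generators of $\Hh_l\otimes\Hh_m$ are self-adjoint. In the seminormal basis it can be chosen regular and positive definite at $q=1$.

Let $\lead:W'\to V_\la\otimes V_\mu$ send $T_\tau(v'\otimes v)$ to $v\otimes v'$ and kill the terms with shorter $\sigma$. This map commutes with $H_l\otimes H_m$, because $(S_l\times S_m)\tau=\tau(S_m\times S_l)$. It commutes with the $Y_i$ by triangularity. So the formula $(hv,w')=(v,\lead(h^*w'))$, where $v\in V_\la\otimes V_\mu$, defines a pairing of $W$ with $W'$ for which $h^*$ is adjoint to $h$. The pairing does not depend on $u$, since we may take $h\in H_N$.

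Put $G_u(w_1,w_2)=(w_1,Iw_2)$. The $Y_i$ are self-adjoint for $G_u$, so the basis $\psi_\Om$ is orthogonal. Hence $G_u$ is symmetric, and so is its value $G_\infty$. As $G_u(w_1,w_2)=G_\infty(w_1,Jw_2)$, the operator $J$ is self-adjoint for $G_\infty$. At $q=1$ the subspaces $\sigma(V_\la\otimes V_\mu)$ are pairwise orthogonal for $G_\infty$, and on each of them this form is $(\ ,\ )$. So $G_\infty$ is positive definite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The matrix $PJ_\nu$ is regular and invertible at all finite $u\notin q^{2\ZZ}$. By Theorem \ref{local} and (\ref{rd}), at each $u=q^{2k}$ it is regular and has the same elementary divisors as $\diag(Pr_\Om)$. So these two polynomial matrices have the same Smith form over $\KK[u]$. This proves (a). The two sides of (b) then differ by a constant factor. Both equal $1$ at $u=\infty$, by Proposition \ref{size}.

For (c), let $R$ be the real closure of $\mathbb R(q)$. By Lemma \ref{sym}, in an orthonormal basis over $R$ the restriction of $J$ to the $\nu$-isotypic component is a symmetric matrix. The field of Puiseux series in $\varepsilon=u-q^{2k}$ over $R$ is real closed. So this matrix is diagonalized by an orthogonal matrix over that field. The entries of an orthogonal matrix and of its inverse have non-negative orders. Hence the orders of the eigenvalues are the exponents in the Smith form. The restriction of $J$ consists of $\dim V_\nu$ copies of $J_\nu$, so (c) follows from (a).
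\end{proof}

For the next proof we need one more formula from \cite{N2}. Let $X_i=T_{i-1}\cdots T_1T_1\cdots T_{i-1}$ be the Murphy elements. Let $\overline X_i$ be the image of $X_i\in H_l$ under the embedding $T_j\mapsto T_{m+j}$. By \cite[Proposition 4.1]{N2}, for standard tableaux $\Lambda,\mathrm M$ of shapes $\la,\mu$,
\begin{equation}\label{theta}
P\,II_\infty^{-1}(v_{\mathrm M}\otimes v_\Lambda)=\Theta_l\cdots\Theta_1(v_{\mathrm M}\otimes v_\Lambda),
\qquad\Theta_i=u-q^{2c_i(\Lambda)}\overline X_iX_{m+i}^{-1}.
\end{equation}
So $PJ_\nu$ has the same characteristic polynomial as $\Theta_l\cdots\Theta_1$ acting on the space of images of $v_{\mathrm M}\otimes v_\Lambda$ under all $H_N$-homomorphisms $W'\to V_\nu$.

\begin{proof}[Proof of Theorem \ref{galois}]
Put $l=d+1$ and $\la=(d,1)$, and let $\Lambda$ be the row tableau. Take positive integers $k_1>\dots>k_l$ with gaps at least $2$. Put $\mu_a=k_a+a-1$ and $\nu_a=\mu_a+1$ for $a\le l$, all other parts being zero. Then $\nu/\mu$ consists of $l$ nodes in distinct rows and columns, with contents $k_a$. So $c_{\la\mu}^\nu=\dim V_\la=d$.

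The seminormal vectors of $V_\nu$ whose tableaux extend $\mathrm M$ span a regular module over the copy of $H_l$ generated by $T_{m+1},\dots,T_{N-1}$. Let $L$ be its subspace on which $T_{m+1},\dots,T_{N-2}$ act as $q$. Then $\dim L=l$, and $X_N$ has the simple eigenvalues $\eta_a=q^{2k_a}$ on $L$. Let $\varpi$ be the projector of $L$ onto its $V_{(l)}$-isotypic line. The space of images mentioned above is $\ker\varpi$, and on $L$ we have $\overline X_l=q^{2l-2}\varpi+q^{-2}(1-\varpi)$.

Apply (\ref{row}) and (\ref{theta}) to the one-row partition $(l-1)$. They show that $\Theta_{l-1}\cdots\Theta_1$ acts on the $\eta_a$-eigenline in $L$ as $\prod_{b\ne a}\br{l-2-k_b}$. Put $\Pi=\prod_b\br{l-2-k_b}$ and $v=q^{2l-4}/u$. As $c_l(\Lambda)=-1$, on $L$ we get
\[
\Theta_l\cdots\Theta_1=\Pi\Bigl(1+(q^{2l-4}-q^{-4})\,u^{-1}(1-\varpi)(X_N-v)^{-1}\Bigr).
\]
Let $p_a$ be the diagonal entries of $\varpi$ in the eigenbasis of $X_N$. By Cramer's rule, the characteristic polynomial of $(1-\varpi)(X_N-v)^{-1}$ on $\ker\varpi$ is $\sum_ap_a\prod_{b\ne a}(\theta-(\eta_b-v)^{-1})$. Substitute $\theta=(\eta-v)^{-1}$. The splitting field that we need is then that of the equation in $\eta$
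\begin{equation}\label{curve}
\sum_ap_a(\eta_a-v)\prod_{b\ne a}(\eta-\eta_b)=0 .
\end{equation}
This equation defines $v$ as a rational function of $\eta$. It suffices to make this function \emph{full}, that is, of degree $d$ with monodromy group $S_d$.

Among the rational functions of degree $d$, the full ones form an open set in the classical topology, since finitely many loops generating the monodromy survive a small perturbation. This set is also constructible, since fullness means that the curve of ordered fibres is irreducible. Hence it is Zariski open.

Equation (\ref{curve}) keeps its form under a simultaneous affine change of $\eta$, $v$ and the $\eta_a$. Apply the change $\eta\mapsto(\eta-1)/(q^2-1)$ and specialize at $q=1$. Then $\eta_a$ becomes $k_a$, and it is enough to make this specialization full. Take $k_a=\rho k_a^0$, divide all the variables by $\rho$, and let the integer $\rho$ tend to infinity. Young's orthogonal form for $\nu/\mu$ tends to the permutation matrices of the regular representation of $S_l$. So $p_a\to1/l$, and (\ref{curve}) tends to
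\[
v=\eta-l\,f(\eta)/f'(\eta),\qquad f(\eta)=\prod_a(\eta-k_a^0).
\]
Decreasing sequences of positive integers are Zariski dense in $\mathbb C^l$. So it remains to find one monic complex polynomial $f$ of degree $l$ for which this function is full.

Take $f=\eta^l+l\eta$. Then $-d/v=\eta^{d-1}+\eta^{-1}$. This function has degree $d$. Its critical points with finite values are the $d$ simple roots of $(d-1)\eta^d=1$, and the critical values $d/((d-1)\eta)$ are distinct. So its monodromy group is transitive and is generated by transpositions. Such a group is $S_d$.
\end{proof}

\section{Reducibility of the module $W$}

In this section we prove Theorem \ref{red}. Fix $k\in\ZZ$ and consider the symmetric function
\begin{equation}\label{Phi}
\Phi=\sum_\nu\ord_k\det(PJ_\nu)\,s_\nu=\sum_{\Om\in\B}d_k(\Om)\,\Q_{\Des^{k+1/2}(\Om)} ,
\end{equation}
where the second equality comes from (\ref{layer}). Empty partitions are allowed below; if $\la$ or $\mu$ is empty, then $J=1$.

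\begin{lemma}\label{levi}
Let $\nu$ agree with $\la+\mu$ outside the rows $i,\dots,j$. Let $\la^\circ,\mu^\circ,\nu^\circ$ be the partitions formed by the rows $i,\dots,j$ of $\la,\mu,\nu$. Then $c_{\la\mu}^\nu=c_{\la^\circ\mu^\circ}^{\nu^\circ}$. If this number is $1$, then $r_\nu/r_{\la+\mu}=r_{\nu^\circ}/r_{\la^\circ+\mu^\circ}$.
\end{lemma}

\begin{proof}
Put $\Psi=\sum_\nu\ord_k(\det J_\nu)\,s_\nu$. By the proof of Theorem \ref{local}, the coefficient of $z^\alpha$ in $\Psi$ is the sum of $\ord_k\kappa_\Om/\ga^k(\Om)!_\alpha$ over all $\Om$ with $\alpha$-increasing $\ga^k(\Om)$. Replace each entry of such an $\Om$ by the number of its block. This gives a pair $S$ of semistandard tableaux of shapes $\la,\mu$ and total weight $\alpha$. Each such pair arises from exactly $\ga^k(\Om)!_\alpha$ bitableaux, which differ only in the order within the ties. Average (\ref{kappa}) over these bitableaux. We obtain
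\[
\Psi=\sum_Sz^{\mathrm{wt}\,S}\sum_{\xi\in\la,\ \zeta\in\mu}\omega_S(\xi,\zeta),
\]
where $\omega_S(\xi,\zeta)$ depends only on $k$, on the difference of the contents of the nodes $\xi$ and $\zeta$, and on the sign of $S(\xi)-S(\zeta)$.

Now take the coefficient of $\prod_{a\notin[i,j]}z_a^{\la_a+\mu_a}$, as a polynomial in $z_i,\dots,z_j$. In each contributing $S$, every row $a\notin[i,j]$ is filled by $a$. The remaining rows form an arbitrary semistandard pair of shapes $\la^\circ,\mu^\circ$ with entries in $[i,j]$. The terms $\omega_S(\xi,\zeta)$ with a node outside these rows do not depend on $S$. So $s_\la s_\mu$ gives $s_{\la^\circ}s_{\mu^\circ}$, while $\Psi$ gives its counterpart for $\la^\circ,\mu^\circ$ plus a constant multiple of $s_{\la^\circ}s_{\mu^\circ}$.

In the same way, for $\nu$ dominated by $\la+\mu$, the function $s_\nu$ gives $s_{\nu^\circ}$ if $\nu$ agrees with $\la+\mu$ outside $[i,j]$, and gives $0$ otherwise. Comparing coefficients, we get the first assertion, and we see that the two ratios have the same order at every $q^{2k}$. They have no other zeros or poles, and both equal $1$ at infinity.
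\end{proof}

The next lemma is a form of the Jantzen sum formula; compare \cite{JM}. For $p\in A\setminus B$ and $p'\in B\setminus A$, let $\la^{pp'},\mu^{pp'}$ be the partitions obtained by exchanging the colours of the beads on $p$ and $p'$. Let $\ell(p,p')$ be the number of singly occupied sites strictly between $p$ and $p'$.

\begin{lemma}\label{sum}
We have $\Phi=\sum_{p>p'}(-1)^{\ell(p,p')}s_{\la^{pp'}}s_{\mu^{pp'}}$, summed over $p\in A\setminus B$ and $p'\in B\setminus A$.
\end{lemma}

\begin{proof}
Take a cup diagram $\pi$ and one of its colourings. Let $\chi_\pi$ be the sum of $\Q_{\Des^{k+1/2}(\Om)}$ over the bitableaux of the corresponding shapes with $\pi_k(\Om)=\pi$. Reversing arcs does not change descent sets, because ties between consecutive terms of $\ga^k$ occur only on loops. So $\chi_\pi$ does not depend on the colouring. By Proposition \ref{schur}, summed over $d$, the product of two Schur functions is the sum of the $\chi_\pi$ over all $\pi$ coloured by their beads. We compare the coefficients of each $\chi_\pi$ on the two sides, using (\ref{Phi}).

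Suppose that $(A,B)$ is a colouring of $\pi$. It remains one after the exchange exactly when $p$ and $p'$ are joined by an arc, and then $\ell(p,p')$ is even. So the coefficient on the right is the number of arcs with a red right end, as it is on the left.

Suppose that $(A,B)$ is not a colouring of $\pi$, but becomes one after some exchange. Call an arc with ends of one colour, or a free site of the wrong colour, a defect. Then there are exactly two defects, one red and one blue, and at most one of them is a free site. The exchanges that give a colouring are those with $p$ in the red defect and $p'$ in the blue one. Since $\pi$ is a cup diagram, one of the defects is an arc with no site of the other defect between its ends. Passing from one end of this arc to the other preserves the condition $p>p'$ and changes the parity of $\ell(p,p')$. So the coefficient is zero.
\end{proof}

For two sets of integers $\X=\{\xi_1>\dots>\xi_n\}$ and $\Y=\{\zeta_1>\dots>\zeta_n\}$ write $\bar\zeta_a=\zeta_{n+1-a}$, and put
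\begin{align*}
\varrho(\X,\Y)&=\#\{a\mid\xi_a>\bar\zeta_a\}-\#\{a<b\mid\max(\xi_a-\bar\zeta_b,\,\xi_b-\bar\zeta_a)=0\},\\
\varrho_0(\X,\Y)&=\#\{a\mid\xi_a>\zeta_a\}-\#\{a<b\mid\xi_b=\zeta_a\}=\#\{a\mid\xi_a>\zeta_a,\ \zeta_a\notin\X\}.
\end{align*}

\begin{proposition}\label{ord}
Let $\la$ and $\mu$ have at most $n$ non-zero parts. Put $\xi_a=x_a$ and $\zeta_a=y_a+k$ for $a\le n$, and let $n_0=\#\{a\le n\mid\zeta_a<-n\}$. Let $\nu$ be the decreasing rearrangement of the numbers $\la_a+\mu_{n+1-a}$. Then $c_{\la\mu}^\nu=1$ and
\[
\ord_k(Pr_\nu)=\varrho(\X,\Y)-n_0,\qquad\ord_k(Pr_{\la+\mu})=\varrho_0(\X,\Y)-n_0 .
\]
\end{proposition}

\begin{proof}
The sites to the left of $\xi_a$ that are not in $A$ are $b-1-\la_b^*$ with $b\le\la_a$. So by (\ref{cartan}), $\ord_k(Pr_{\la+\mu})$ is the number of $a\le n$ with $\zeta_a<\xi_a$ and $\zeta_a\notin A$. As $A$ is the union of $\X$ and all integers less than $-n$, the second formula follows.

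For the first formula we work in $n$ variables. For arbitrary $\xi,\zeta\in\ZZ^n$ put
\[
\Sigma(\xi,\zeta)=\det(z_i^{\xi_a+n})\det(z_i^{\zeta_a-k+n})\big/\det(z_i^{n-a})^2 .
\]
For our sequences this is $s_\la s_\mu$. Let $\Sigma_{ab}$ be its value after $\xi_a$ and $\zeta_b$ are exchanged. By Lemma \ref{sum}, $\Phi$ is the sum of the $\Sigma_{ab}$ over all $a,b$ with $\xi_a>\zeta_b\ge-n$. Indeed, the terms with $\xi_a\in B$ or $\zeta_b\in A$ vanish because of a repeated column. The terms of Lemma \ref{sum} that we have omitted have $p'=y_b+k$ with $b>n$, and then $\mu^{pp'}$ has more than $n$ parts. For each fixed $b$, Cramer's rule gives $\sum_a\Sigma_{ab}=s_\la s_\mu$. Therefore
\begin{equation}\label{swap}
\Phi+n_0\,s_\la s_\mu=\sum_{\xi_a>\zeta_b}\Sigma_{ab}.
\end{equation}

For $\beta\in\ZZ^n$ let $K(\beta)$ be the coefficient of $\prod_az_a^{\beta_a+n+1-k}$ in $s_\nu$. By Weyl's orthogonality relations, for arbitrary $\xi,\zeta$ the coefficient of $s_\nu$ in $\Sigma(\xi,\zeta)$ is
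\begin{equation}\label{weyl}
\sum_{w\in S_n}\sgn(w)K(\beta^w),\qquad\beta^w_a=\xi_a+\bar\zeta_{w(a)} .
\end{equation}
Return to our sequences. The vector $\beta^1$ corresponds to an extremal weight of $s_\nu$. So $K(\beta)=1$ if $\beta$ is a permutation of $\beta^1$, and $K(\beta)=0$ if $\beta$ has greater Euclidean norm than $\beta^1$. Since $\xi$ strictly decreases and $\bar\zeta$ strictly increases, every $\beta^w$ with $w\ne1$ has greater norm. Hence $c_{\la\mu}^\nu=1$. This is the minimal component of \cite{PRV}.

Apply (\ref{weyl}) to each term on the right of (\ref{swap}), written as an exchange of $\xi_a$ with $\bar\zeta_b$. The permutations with $w(a)=b$ still give the vector $\beta^w$. Together they contribute $\#\{a\mid\xi_a>\bar\zeta_a\}$.

The remaining terms fall into groups indexed by pairs $a<a'$, pairs $b<b'$, and permutations $w$ with $w(a)=b$ and $w(a')=b'$. Such a group collects the exchanges of one of $\xi_a,\xi_{a'}$ with one of $\bar\zeta_b,\bar\zeta_{b'}$. Up to order, all its terms have the same vector $\beta$, obtained from $\beta^w$ by replacing the entries in positions $a,a'$ with $\xi_a+\xi_{a'}$ and $\bar\zeta_b+\bar\zeta_{b'}$. Write $[\,\cdot\,]$ for $1$ or $0$ according as an inequality holds or fails. The coefficient of $K(\beta)$ in the group is
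\[
\sgn(w)\bigl([\xi_a>\bar\zeta_{b'}]+[\xi_{a'}>\bar\zeta_b]-[\xi_a>\bar\zeta_b]-[\xi_{a'}>\bar\zeta_{b'}]\bigr).
\]
It equals $\sgn(w)$ if $\bar\zeta_b<\xi_{a'}\le\bar\zeta_{b'}<\xi_a$. It equals $-\sgn(w)$ if $\xi_{a'}\le\bar\zeta_b<\xi_a\le\bar\zeta_{b'}$. Otherwise it is zero. On the other hand,
\[
\|\beta\|^2-\|\beta^w\|^2=2(\xi_a-\bar\zeta_{b'})(\xi_{a'}-\bar\zeta_b).
\]
This is positive in the first case and non-negative in the second. So a group contributes only if $w=1$ and $\max(\xi_a-\bar\zeta_{a'},\xi_{a'}-\bar\zeta_a)=0$. These conditions imply that we are in the second case and that $\beta$ is a permutation of $\beta^1$. So each such group contributes $-1$, and the total is $\varrho(\X,\Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{red}]
For an interval $[i,j]$ put $\X=\{x_i,\dots,x_j\}$ and $\Y=\{y_i+k,\dots,y_j+k\}$. The functions $\varrho$ and $\varrho_0$ are invariant under a common translation of both sets. So Lemma \ref{levi} and Proposition \ref{ord} show that $V_{\nu^{ij}}$ occurs once, and that
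\begin{equation}\label{diff}
\ord_k(r_{\nu^{ij}}/r_{\la+\mu})=\varrho(\X,\Y)-\varrho_0(\X,\Y).
\end{equation}
This is also the order of the right hand side of (\ref{prv}). Both sides of (\ref{prv}) are ratios of products of factors $\br k$, so they are equal.

If (\ref{diff}) is non-zero, then $V_{\nu^{ij}}$ and $V_{\la+\mu}$ lie in different layers of the Jantzen filtration. Hence $\overline W$ is reducible.

Conversely, let $\overline W$ be reducible. The \emph{word} of an interval is obtained by reading the symmetric difference of $\X$ and $\Y$ in decreasing order, writing $\rr$ for an element of $\X$ and $\bb$ for an element of $\Y$. The two letters occur equally often. A \emph{run} is a maximal block of equal letters.

We first show that for large $n$ the word of $[1,n]$ has at least four runs; this is the condition in the criteria of \cite{LNT,Mo}. By Proposition \ref{pure}, at least two different cup diagrams have the colouring $(A,B)$. The word of $[1,n]$ consists of the singly occupied sites of $(A,B)$ and of $|k|$ further sites to the left of them, of the colour opposite to that of the free sites. Join these to the free sites by nested arcs. We get two different non-crossing perfect matchings of the letters $\rr$ with the letters $\bb$. A word with at most three runs has only one such matching.

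Now choose a minimal interval $[i,j]$ whose word has at least four runs. We will show that (\ref{diff}) equals $\pm1$ for it. Delete the largest elements of $\X$ and $\Y$. If the smaller of the two lies in $\X\cap\Y$, the word does not change. Otherwise this element is the first letter of the second run, and the word loses one letter from each of its first two runs. By minimality the second alternative holds. The corresponding statement holds for the smallest elements. In particular, all of $\X\cap\Y$ lies between the first letter of the second run and the last letter of the last but one run.

Each of the two deletions must leave at most three runs, and each removes at most two. So there are at most five runs. If there were five, the second and the fourth would have length $1$, and the two letters could not occur equally often. So there are four. One of the first two has length $1$, and so has one of the last two. Counting the letters, we see that the word is
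\[
\bb^e\,\rr^f\,\bb^f\,\rr^e\qquad\text{or}\qquad\rr^e\,\bb^f\,\rr^f\,\bb^e,\qquad\text{where }\min(e,f)=1 .
\]
By its second expression, $\varrho_0(\X,\Y)$ is the number of letters $\bb$ preceded by more letters $\rr$ than letters $\bb$. This number is $f-1$ for the first word and $e+1$ for the second.

In the definition of $\varrho$, the elements of the two outer runs are paired with each other, since $\X\cap\Y$ lies between these runs. They contribute $0$ to the first count for the first word, and $e$ for the second word. They do not affect the second count, because they are not in $\X\cap\Y$. Let $\X'$ and $\Y'$ be the sets that remain when the outer runs are removed. Their word is $\rr^f\bb^f$ or $\bb^f\rr^f$ respectively.

After a common translation, $\X'$ and $\Y'$ are the sets of Proposition \ref{ord} for some pair of partitions, with $k=0$ and $n_0=0$. By that proposition and Theorem \ref{local}, $\varrho(\X',\Y')=d_0(\Om)$ for some bitableau $\Om$ of these shapes. The only possible cup diagram consists of $f$ nested arcs. So $\varrho(\X',\Y')$ equals $f$ or $0$ respectively.

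Thus (\ref{diff}) equals $f-(f-1)=1$ for the first word, and $e-(e+1)=-1$ for the second.
\end{proof}

\noindent\textit{Remark.}
In the example from \cite{N1} we have $\la=(8,3,2,1)$ and $\mu=(6,4,4)$. The module $W$ is reducible at $u=1$, and the eigenvalues found there do not detect this. For $k=0$ the word of $[1,4]$ is $\rr\bb\bb\rr\rr\bb$. The corresponding partition is $\nu^{14}=(8,7,7,6)$, and (\ref{prv}) gives
\[
\frac{r_{(8,7,7,6)}}{r_{(14,7,6,1)}}=
\frac{\br3\br4\br7\br8\br9\br{10}}{\br0\br{-1}\br{-2}\br{-3}\br{-5}\br{-7}}\,.
\]
The factor $\br0=u-1$ gives the required pole.

\end{document}
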